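# The Gaussian Stein exponent is uncomputable

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Gaussian Stein exponent quantifies how well two bosonic Gaussian states can be told apart by Gaussian measurements on many copies. Girardi, Rizzo, Turner, Adesso and Lami reduced it to a regularised optimisation over covariance matrices and removed the regularisation for a special family of states. They asked whether it can always be removed, or at least evaluated. We answer both questions in the negative. Collective Gaussian measurements beat single-copy ones already for centred states of two modes, the smallest possible number. When the number of modes is unrestricted, no algorithm approximates the exponent within any fixed additive error, even if the alternative hypothesis is the vacuum. The proof encodes nonlocal games into covariance matrices and invokes MIP\* = RE. We also establish a strong converse, and a single-letter formula at high temperature that covers an open set of pairs for every number of modes.

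## Introduction

In asymmetric hypothesis testing, an observer holding $n$ copies of a system must decide whether each was prepared in the state $\rho$ or in the state $\sigma$. The probability of wrongly rejecting $\rho$ (type-I error) is kept below a threshold, and that of wrongly accepting it (type-II error) is minimised. With unrestricted measurements, the latter decays exponentially at a rate equal to the quantum relative entropy [2, 3]. In optics the readily available measurements are the Gaussian ones [4], and these can be suboptimal even when both hypotheses are Gaussian [1, 5].

The decay rate under this restriction, the *Gaussian Stein exponent*, was studied by Girardi, Rizzo, Turner, Adesso and Lami [1]. They expressed it as an explicit displacement term plus a regularised covariance term. They proved the latter additive when the alternative hypothesis has a flat symplectic spectrum and a commutation condition holds. This covers single-mode pairs and pure pairs, but is a set of measure zero for two or more modes. They left open whether the covariance term is ever non-additive, and whether the exponent can be evaluated in general.

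Related results exist in metrology. For a parameter carried by the covariance matrix, the Gaussian-measured Fisher information is additive over identical copies in single-mode and isothermal models [6, 7]. Liu, Wang and Ma [8] found a gain from jointly measuring two *different* thermal modes. This does not decide the question for identical copies, since a single-copy measurement may already act jointly on all modes of its copy.

We settle both questions of [1]. First, we construct a two-mode pair with a non-additive covariance term. Second, we prove that the Gaussian Stein exponent is uncomputable. Third, we enlarge the set of pairs known to have a single-letter formula to one with non-empty interior.

The second result rests on the theorem MIP\* = RE [9, 10]. Its closest precedents concern channels: unbounded block lengths are needed to detect quantum capacity [11], a restricted zero-error capacity is undecidable [12], and Xiao recently showed that the quantum capacity is uncomputable [13]. Our reduction is different from theirs. It involves no channel or code, only two i.i.d. Gaussian states.

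## Summary of main results

Let $\rho$ and $\sigma$ be $m$-mode Gaussian states with quantum covariance matrices (QCMs) $V$ and $W$, whose first moments differ by $\mathbf d$. As in [1], a Gaussian strategy is a joint Gaussian measurement on the $n$ copies followed by a classical decision. Let $\beta_{n,\varepsilon}$ be the least type-II error of a Gaussian strategy with type-I error at most $\varepsilon$, and put

$$\mathrm{Stein}_G(\rho\|\sigma)=\lim_{\varepsilon\to0^+}\liminf_{n\to\infty}-\tfrac1n\log\beta_{n,\varepsilon}.$$

A Gaussian measurement on $n$ copies is specified by an $nm$-mode QCM $\gamma$, its *seed*. For centred states, the relative entropy between its two outcome distributions is

$$F_n(\gamma)=\frac12\operatorname{Tr}\big[(W^{\oplus n}+\gamma)^{-1}(V-W)^{\oplus n}\big]-\frac12\log\frac{\det(V^{\oplus n}+\gamma)}{\det(W^{\oplus n}+\gamma)}.\tag{1}$$

Write $D_n(V\|W)=\frac1n\sup_\gamma F_n(\gamma)$. It is proved in [1, Theorem 1 and Proposition 3] that

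$$\mathrm{Stein}_G(\rho\|\sigma)=D_\infty(V\|W)+\mathbf d^\intercal W^{-1}\mathbf d,\qquad D_\infty:=\lim_nD_n=\sup_nD_n.\tag{2}$$

The same exponent governs every fixed $\varepsilon\in(0,1)$ (Proposition 4 in the Appendix), so our results do not depend on the limit $\varepsilon\to0^+$. The question we address is the following.

> *Is $D_\infty$ always equal to $D_1$? If not, is there any procedure that determines it from $V$ and $W$?*

### The additivity problem

**Theorem 1 (Failure of additivity).** *For every $m\ge2$ there are $m$-mode QCMs with $D_2(V\|W)>D_1(V\|W)$. For $m=2$, both can be chosen arbitrarily close to the thermal QCM $(1+\sqrt2)\mathbb 1$.*

Together with the single-mode result of [1], this shows that the covariance term is additive for all $m$-mode pairs if and only if $m=1$.

The mechanism is frustration. At variance $1+\sqrt2$, homodyne and heterodyne detection are equally sensitive to a small change of temperature [6]. This crossover is also where the gain of [8] peaks. We couple two such modes weakly in two ways. One coupling favours using different detectors on the two modes, while the other favours using the same detector, and a single copy cannot satisfy both. On two copies, balanced beam splitters rewire the couplings into a ring of four modes, where both preferences can be met.

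The proof also shows that the covariance-only Gaussian Fisher information is non-additive over identical copies. The additivity proved in [7] therefore does not extend to general two-mode models.

### Uncomputability of the regularisation

Theorem 1 leaves room for a two-letter formula, or for a single-letter formula of another shape. Our main result excludes every formula that can be evaluated algorithmically.

**Theorem 2 (Uncomputability).** *Fix any $c>0$.*

*(a) No algorithm, given $m$ and a rational $m$-mode QCM $V\ge\mathbb 1$, always outputs a number within $c$ of $D_\infty(V\|\mathbb 1)$. This is the Gaussian Stein exponent of the centred state with QCM $V$ against the vacuum.*

*(b) The same holds for rational pairs $V\ge W=\lambda\mathbb 1$ with $\lambda>1$ part of the input, where both states have full rank.*

*(c) For every computable $\nu:\mathbb N\to\mathbb N$ there are $m$ and a rational $m$-mode QCM $V\ge\mathbb 1$ such that*

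$$D_\infty(V\|\mathbb 1)>D_n(V\|\mathbb 1)+c\qquad\text{for all }n\le\nu(m).$$

All these states are mixtures of coherent states. For the pairs in (b), the unrestricted Stein exponent is finite and known in closed form [14], so the difficulty comes entirely from the restriction on measurements. Moreover, $W$ has a flat symplectic spectrum throughout. Dropping only the commutation condition from the criterion of [1] thus turns a single-letter problem into an uncomputable one.

In the proof, the number of copies plays the role of the dimension of a strategy for a nonlocal game. A collective homodyne measurement is described by a symmetric unitary matrix made of $n\times n$ blocks. We design $V$ so that the best measurements must encode a good strategy in those blocks.

### A single-letter formula at high temperature

By Theorem 2, positive results need assumptions on the states. The next criterion requires neither a flat spectrum nor a commutation condition, and complements that of [1].

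**Theorem 3 (Additivity at high temperature).** *Let $\gamma_*$ be a stationary point of $F_1$ on the manifold of pure QCMs. If $V\ge10\gamma_*$ and $W\ge10\gamma_*$, then $D_n(V\|W)=F_1(\gamma_*)$ for all $n$, and*

$$\mathrm{Stein}_G(\rho\|\sigma)=F_1(\gamma_*)+\mathbf d^\intercal W^{-1}\mathbf d.$$

*Such a $\gamma_*$ exists in the following cases.*

*(a) $V$ and $W$ commute with the symplectic form $\Omega$, and $V,W\ge10\cdot\mathbb 1$. Then $\gamma_*=\mathbb 1$.*

*(b) $(V,W)$ is sufficiently close to $(\lambda V_0,\lambda W_0)$, where $V_0,W_0>0$ are any matrices with $V_0-W_0$ invertible, and $\lambda$ is sufficiently large.*

Case (a) gives the exponent in closed form for all phase-insensitive pairs with at least $4.5$ photons per normal mode, whether or not the two states share their normal modes. Case (b) shows that almost every pair becomes additive when scaled up.

## Discussion

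The regularisation in (2) cannot be removed for two or more modes, and in general it cannot be evaluated. Each $D_n$ is a computable lower bound on $D_\infty$. Hence no computable sequence of upper bounds, such as a semidefinite hierarchy, converges to $D_\infty$ for all pairs. Noise restores a simple picture: in the regime of Theorem 3, a first-order condition on one copy certifies optimality among all collective Gaussian measurements.

Several questions remain. The number of modes is part of the input in Theorem 2, and we do not know whether the exponent is computable for each fixed $m$. The example behind Theorem 1 is perturbative, and we have not determined how large the two-mode gain can be. The constant $10$ in Theorem 3 is not optimised, although the homodyne–heterodyne crossover shows that it cannot go below $1+\sqrt2$. Finally, as in [1], we have not considered seeds chosen adaptively from earlier outcomes.

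## References

[1] F. Girardi, J. Rizzo, L. Turner, G. Adesso and L. Lami, *A fully Gaussian quantum Stein's lemma*, arXiv:2609.40307.

[2] F. Hiai and D. Petz, Commun. Math. Phys. **143**, 99 (1991).

[3] T. Ogawa and H. Nagaoka, IEEE Trans. Inf. Theory **46**, 2428 (2000).

[4] A. Serafini, *Quantum Continuous Variables* (CRC Press, 2017).

[5] L. Turner, L. Lami, M. Guta and G. Adesso, *Optimal discrimination of Gaussian states by Gaussian measurements*, arXiv:2603.12182.

[6] M. F. B. Cenni, L. Lami, A. Acín and M. Mehboudi, *Thermometry of Gaussian quantum systems using Gaussian measurements*, arXiv:2110.02098.

[7] J. Navarro, S. Morelli, M. Sanz and M. Mehboudi, *On super additivity of Fisher information in fully Gaussian metrology*, arXiv:2512.20534.

[8] J. Liu, Z. Wang and D. Ma, *Gaussian Fisher information is superadditive*, arXiv:2610.02625.

[9] Z. Ji, A. Natarajan, T. Vidick, J. Wright and H. Yuen, MIP\* = RE, arXiv:2001.04383.

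[10] I. Goldbring and B. Hart, *The universal theory of the hyperfinite II₁ factor is not computable*, arXiv:2006.05629.

[11] T. Cubitt, D. Elkouss, W. Matthews, M. Ozols, D. Pérez-García and S. Strelchuk, Nat. Commun. **6**, 6739 (2015).

[12] A. Bhattacharyya, A. Mehta and Y. Zhao, *On the undecidability of quantum channel capacities*, arXiv:2601.22471.

[13] M. Xiao, *The uncomputability of quantum capacity*, arXiv:2612.19998.

[14] K. P. Seshadreesan, L. Lami and M. M. Wilde, J. Math. Phys. **59**, 072204 (2018).

[15] S.-J. Kim, V. Paulsen and C. Schafhauser, *A synchronous game for binary constraint systems*, J. Math. Phys. **59**, 032201 (2018).

[16] O. Regev and T. Vidick, *Quantum XOR games*, ACM Trans. Comput. Theory **7**, 15 (2015).

[17] S. J. Harris, *Connes' embedding problem and winning strategies for quantum XOR games*, J. Math. Phys. **58**, 122203 (2017).

# APPENDIX

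## A. Preliminaries on Gaussian states and measurements

We use the conventions of [1, 4]. A QCM is a real symmetric matrix $V\ge i\Omega$, and the vacuum has QCM $\mathbb 1$. Measuring with seed $\gamma$ produces a normal distribution with covariance $(V+\gamma)/2$.

Logarithms are natural, and scalars stand for multiples of the identity. We write $\langle X,Y\rangle=\operatorname{Tr}X^\intercal Y$, and $\|\cdot\|$, $\|\cdot\|_1$, $\|\cdot\|_2$ for the operator, trace and Hilbert–Schmidt norms. The superscript $\oplus n$ is omitted when it is clear. Symbols introduced in Sections B–E are local to each section.

**Linear and antilinear matrices.** Identify $\mathbb R^{2N}$ with $\mathbb C^N$ through $(q,p)\mapsto q+ip$. Call a real matrix *linear* if it commutes with $\Omega$, and *antilinear* if it anticommutes with $\Omega$. Every $M$ splits into a linear and an antilinear part, $M_\pm=\frac12(M\pm\Omega M\Omega^\intercal)$.

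Antilinear matrices are traceless and have the form $\hat z:v\mapsto z\bar v$ for a complex matrix $z$. The matrix $\hat z$ is symmetric exactly when $z=z^\intercal$. The product $\hat z_1\hat z_2$ is the linear map $z_1\bar z_2$. The real trace of a linear map is twice the real part of its complex trace.

A symmetric antilinear matrix has an orthonormal eigenbasis $\{v_j,\Omega v_j\}$ with eigenvalues $\{z_j,-z_j\}$, $z_j\ge0$. We call this its *normal form*. If all $z_j=1$, the matrix is a *conjugation*. Equivalently, a conjugation is $\hat Z$ with $Z$ a symmetric unitary.

The pure QCMs are the exponentials of symmetric antilinear matrices. They satisfy $\Omega\gamma\Omega^\intercal=\gamma^{-1}$, so for every function $\phi$

$$\phi(\gamma)_+=\tfrac12\big[\phi(\gamma)+\phi(\gamma^{-1})\big].\tag{3}$$

**The objective function.** Put $\Delta=V-W$, $G=(W+\gamma)^{-1}$ and $R=(V+\gamma)^{-1}$, so that $G-R=G\Delta R=R\Delta G$. Formula (1) makes sense for all $\gamma\ge0$, and its gradient is

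$$\nabla F_n=\tfrac12(G-R-G\Delta G)=-\tfrac12H(\gamma),\qquad H(\gamma):=G\Delta R\Delta G\ge0.\tag{4}$$

Thus $F_n$ is non-increasing in $\gamma$. Since every QCM dominates a pure one, pure seeds suffice.

Also $F_n=\frac12\sum_j[\lambda_j-\log(1+\lambda_j)]$, where the $\lambda_j$ are the eigenvalues of $G\Delta$. They satisfy $|\lambda_j|\le\varrho:=\|W^{-1/2}\Delta W^{-1/2}\|$. For $\varrho\le\frac12$ this gives, for every seed,

$$\big|F_n(\gamma)-\tfrac14\operatorname{Tr}[(G\Delta)^2]\big|\le nm\varrho^3.\tag{5}$$

## B. Hypothesis testing at a fixed type-I error

**Proposition 4 (Strong converse).** *For every $\varepsilon\in(0,1)$, $\lim_n-\frac1n\log\beta_{n,\varepsilon}=\mathrm{Stein}_G(\rho\|\sigma)$.*

*Proof.* Write $S=\mathrm{Stein}_G(\rho\|\sigma)$. The liminf is at least $S$ because $\beta_{n,\varepsilon}$ is non-increasing in $\varepsilon$.

For the converse, fix a seed and let $\ell$ be the log-likelihood ratio of the outcome. Put $\mathbf d_n=\mathbf d^{\oplus n}$. Under the null hypothesis, $\ell$ has mean $F_n(\gamma)+\mathbf d_n^\intercal G\mathbf d_n$, which is at most $nS$ by (2). Since $\ell$ is a quadratic function of a normal vector, its variance is

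$$\tfrac12\operatorname{Tr}[(G\Delta)^2]+2\,\mathbf d_n^\intercal G(V+\gamma)G\,\mathbf d_n\le nv,\qquad v:=m\varrho^2+2(1+\varrho)\,\mathbf d^\intercal W^{-1}\mathbf d.$$

Here we used $V+\gamma\le(1+\varrho)(W+\gamma)$. Both bounds are uniform in the seed and persist in homodyne limits.

Let $L=nS+\sqrt{2nv/(1-\varepsilon)}$. By Chebyshev's inequality, $\ell>L$ has probability at most $(1-\varepsilon)/2$. For a test with type-I error at most $\varepsilon$, the event "accept and $\ell\le L$" therefore has probability at least $(1-\varepsilon)/2$ under the null hypothesis. Changing measure gives $\beta_{n,\varepsilon}\ge\frac{1-\varepsilon}2e^{-L}$. ∎

## C. The problem of additivity

*Proof of Theorem 1.* It suffices to treat $m=2$. Appending vacuum modes to both states leaves every $D_n$ unchanged, because vacuum ancillas can be regarded as part of a Gaussian measurement. The proof has five steps. Throughout,

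$$w=1+\sqrt2,\qquad s=1/\sqrt2,\qquad a>b>0,\qquad a-b=1,\qquad r=a+b.$$

Note that $w^2-1=2w$.

**Step 1: reduction to a quadratic objective.** Take $W=w(1+X)$ and $V=W+\eta w\Theta$, where, on two modes $A$ and $B$,

$$\Theta=\begin{pmatrix}a\mathbb 1&\theta\sigma_z\\ \theta\sigma_z&b\mathbb 1\end{pmatrix}=:\Lambda+\theta K,\qquad X=\begin{pmatrix}\theta^2X_A&\theta\alpha\mathbb 1\\ \theta\alpha\mathbb 1&\theta^2X_B\end{pmatrix}=:\theta X'+\theta^2X''.$$

We will fix $r$ first, then $\alpha$ and the symmetric matrices $X_A,X_B$, then a small $\theta$, and finally a small $\eta$. For small $\theta$ and $\eta$, both $V$ and $W$ are close to $w\mathbb 1$, so they are QCMs.

In this section we describe a pure seed by

$$G=w(w+\gamma)^{-1}=\tfrac12(w-\Gamma),\qquad \Gamma=(1+w\gamma)(w+\gamma)^{-1}.$$

After taking the closure, $\Gamma$ ranges over the compact set of pure QCMs with $\Gamma\le w$. Since $w(W+\gamma)^{-1}=(1+GX)^{-1}G$, (5) gives

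$$nD_n=\frac{\eta^2}4\max_GQ(G)+O(n\eta^3),\qquad Q(G)=\operatorname{Tr}\Big[\big((1+GX)^{-1}G\,\Theta\big)^2\Big].\tag{6}$$

It is therefore enough to make the two-copy maximum of $Q$ exceed twice the one-copy maximum. As $Q/2$ is the Fisher information for $\eta$ at $\eta=0$, this also proves the claim on Fisher information in the main text.

**Step 2: expansion in $\theta$.** We have $(1+GX)^{-1}G\Theta=M+\theta M'+\theta^2M''+O(\theta^3)$, with

$$M=G\Lambda,\qquad M'=GK-GX'M,\qquad M''=-GX'M'-GX''M.$$

Hence $Q=Q_0+\theta Q_1+\theta^2Q_2+O(\theta^3)$ uniformly in $G$, where

$$Q_0=\operatorname{Tr}M^2,\qquad Q_1=2\operatorname{Tr}MM',\qquad Q_2=\operatorname{Tr}M'^2+2\operatorname{Tr}MM''.$$

Let $C=\Gamma_+=\frac12(\Gamma+\Gamma^{-1})$, so that $1\le C\le\sqrt2$. By (3), $(G^2)_+=\frac12[1-(C-1)(\sqrt2-C)]$. Using $Q_0=\operatorname{Tr}G^2\Lambda^2-\frac12\|[G,\Lambda]\|_2^2$, we obtain

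$$Q_0=n(a^2+b^2)-\mathcal P-\|G_{AB}\|_2^2,\qquad \mathcal P:=\tfrac12\operatorname{Tr}\big[\Lambda^2(C-1)(\sqrt2-C)\big]\ge0.\tag{7}$$

Here $G_{AB}$ is the block joining the $A$ modes to the $B$ modes. For $n=1$, the maximisers of $Q_0$ are the products $G_A\oplus G_B$ in which each factor has one of two types:

- *type 0* (heterodyne): $C=1$ and the factor is $s\mathbb 1$;
- *type 1* (homodyne): $C=\sqrt2$ and the factor is a rank-one projection.

Call a pair consisting of an $A$ mode and a $B$ mode a *bond*, and let $x$ and $k$ be the corresponding $2\times2$ blocks of $X'$ and $K$. When $G$ is a product over all modes, define on each bond

$$\mathsf Sy=aG_Ay+byG_B,\qquad \mathsf Ty=a^2G_A^2y+abG_AyG_B+b^2yG_B^2.$$

The polynomial $Q_1=2\operatorname{Tr}[G\Lambda GK]-2\operatorname{Tr}[G\Lambda G\Lambda GX']$ is odd in $G_{AB}$. At a product $G$, its derivative in the direction of a bond block $y$ is $4\langle\mathsf Sk-\mathsf Tx,y\rangle$. At a product $G$ we also have

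$$Q_2=\sum_{\text{bonds}}\Big[2\langle k,G_AkG_B\rangle+\langle2\mathsf Tx-4\mathsf Sk,\,G_AxG_B\rangle\Big]-2\operatorname{Tr}[\Lambda^2G^3X''].\tag{8}$$

**Step 3: the value of a bond.** For $G_A,G_B$ of types $i,j\in\{0,1\}$, define

$$e(x,k)=2\langle k,G_AkG_B\rangle+\langle2\mathsf Tx-4\mathsf Sk,\,G_AxG_B\rangle+\max_{y\in\mathcal Y}\Big\{4\langle\mathsf Sk-\mathsf Tx,y\rangle-\kappa\|y\|_2^2\Big\}.\tag{9}$$

Here $\mathcal Y$ is the space of solutions of $\Gamma_A\Omega y+y\Omega\Gamma_B=0$, restricted to antilinear $y$ in type $11$. We set $\kappa=1$, except in type $00$, where

$$\kappa=\kappa_0:=1+\frac{a^2+b^2}w=\frac{w^2+r^2}{2w}.$$

The function $e$ is a quadratic form in $(x,k)$, and it is covariant under phase rotations of the two modes. Let $\xi_{ij}$ and $\zeta_{ij}$ be the maxima of $e(\mathbb 1,0)$ and $e(0,\sigma_z)$ over the homodyne angles. If one mode has type 0, these two values do not depend on the angle, since a rotation of that mode compensates for it.

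To compute them, rotate each type-1 factor to $\operatorname{diag}(1,0)$, which corresponds to $\Gamma=\operatorname{diag}(1/w,w)$.

*Type 00.* Here $\mathcal Y=\operatorname{span}\{\sigma_x,\sigma_z\}$, $\mathsf T\mathbb 1=\frac12(a^2+ab+b^2)\mathbb 1$ and $\mathsf S\sigma_z=sr\sigma_z$. Thus

$$\xi_{00}=a^2+ab+b^2,\qquad \zeta_{00}=2+4r^2/\kappa_0.$$

*Type 11.* Here $\mathcal Y=\operatorname{span}\{\sigma_x\}$. The phase rotations turn $\mathbb 1$ into a rotation matrix $x$ of arbitrary angle $\psi$, and $\sigma_z$ into $k=\cos\chi\,\sigma_z+\sin\chi\,\sigma_x$. Then

$$e(x,0)=2(a^2+ab+b^2)\cos^2\psi+2r^2\sin^2\psi,\qquad e(0,k)=2\cos^2\chi+2r^2\sin^2\chi.$$

Since $r^2>a^2+ab+b^2>1$, we get $\xi_{11}=\zeta_{11}=2r^2$.

*Type 10.* Here $\mathcal Y$ consists of the matrices $y=\begin{pmatrix}y_1&y_2\\ wy_2&-wy_1\end{pmatrix}$. We have

$$\mathsf T\mathbb 1=\operatorname{diag}\big(a^2+sab+\tfrac12b^2,\ \tfrac12b^2\big),\qquad \mathsf S\sigma_z=\operatorname{diag}(a+sb,\,-sb).$$

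Therefore $\langle\mathsf T\mathbb 1,y\rangle=(a^2+sb(a-b))y_1$ and $\langle\mathsf S\sigma_z,y\rangle=(a+wb)y_1$. With $4/(1+w^2)=2-\sqrt2$, this gives

$$\xi_{10}=\sqrt2a^2+ab+sb^2+(2-\sqrt2)(a^2+sb)^2,\qquad \zeta_{10}=\sqrt2+(2-\sqrt2)(a+wb)^2.$$

*Type 01.* Exchanging the two modes, and using $b-a=-1$,

$$\xi_{01}=\sqrt2b^2+ab+sa^2+(2-\sqrt2)(b^2-sa)^2,\qquad \zeta_{01}=\sqrt2+(2-\sqrt2)(b+wa)^2.$$

Put $\xi=\xi_{00}+\xi_{11}-\xi_{10}-\xi_{01}$, and define $\zeta$ in the same way. Since $\zeta_{10}+\zeta_{01}=(2+\sqrt2)(1+r^2)$,

$$\zeta=\frac{8wr^2}{w^2+r^2}-\sqrt2(1+r^2)=\sqrt2\,\frac{(r^2-1)(w^2-r^2)}{w^2+r^2}.$$

At $r=w$ we have $a=1+s$ and $b=s$. Then $\xi_{00}+\xi_{11}=\frac{17}2+11s$ and $\xi_{10}+\xi_{01}=9+11s$, so $\xi=-\frac12$. By continuity, we can fix $r$ slightly below $w$ such that

$$\xi<0<\zeta.\tag{10}$$

**Step 4: upper bound for one copy.** Let $G^\theta$ maximise $Q$ for $n=1$. Comparison with a product seed gives $Q(G^\theta)\ge a^2+b^2-O(\theta^2)$. Since $Q_1=O(\|G_{AB}\|_2)$, (7) forces $G^\theta_{AB}=O(\theta)$ and $\mathcal P=O(\theta^2)$. Every sequence $\theta\to0$ thus has a subsequence along which $G^\theta\to G_A\oplus G_B$, of some type $ij$, and $G^\theta_{AB}/\theta\to y$. This limit has three properties.

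- The off-diagonal block of $\Gamma\Omega\Gamma=\Omega$ gives $\Gamma_A\Omega y+y\Omega\Gamma_B=0$.
- In type $11$ we have $C\to\sqrt2$. Then $\mathcal P=O(\theta^2)$ implies $\Gamma_+=\sqrt2+O(\theta^2)$, so $y$ is antilinear.
- In type $00$ we have $\Gamma\to1$. From $C-1=\frac12\Gamma^{-1}(\Gamma-1)^2$ and $\Gamma_{AB}=-2G_{AB}$ we get $\liminf\mathcal P/\theta^2\ge(\kappa_0-1)\|y\|_2^2$.

Combining these with (7)–(9),

$$\max_GQ\le a^2+b^2+\theta^2\max_{i,j}E_{ij}+o(\theta^2),\tag{11}$$

where $E_{ij}$ is the maximum, over products of type $ij$, of

$$e(\alpha\mathbb 1,\sigma_z)-2a^2\operatorname{Tr}[G_A^3X_A]-2b^2\operatorname{Tr}[G_B^3X_B].$$

We now choose $X_A$ and $X_B$. In type $10$ with homodyne angle $\varphi$, rotate both modes so that $G_A=\operatorname{diag}(1,0)$. This fixes $x=\alpha\mathbb 1$ and rotates $k=\sigma_z$ through $2\varphi$ in $\operatorname{span}\{\sigma_z,\sigma_x\}$. The term of $e$ that is bilinear in $x$ and $k$ is thus a linear combination of $\cos2\varphi$ and $\sin2\varphi$. It therefore equals $\alpha\operatorname{Tr}[G_AN_A]$ for a fixed traceless symmetric $N_A$. Define $N_B$ from type $01$ in the same way, and set

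$$X_A=\frac{\alpha N_A-\mu_A}{2a^2},\qquad X_B=\frac{\alpha N_B-\mu_B}{2b^2},\qquad \mu_A,\mu_B\in\mathbb R.$$

The traceless parts cancel the bilinear terms in types $10$ and $01$. Each scalar $\mu$ contributes $\mu$ on a mode of type 1 and $s\mu$ on a mode of type 0. Consequently

$$E_{10}=\alpha^2\xi_{10}+\zeta_{10}+\mu_A+s\mu_B,\qquad E_{01}=\alpha^2\xi_{01}+\zeta_{01}+s\mu_A+\mu_B.\tag{12}$$

The combination $E_{00}+E_{11}-E_{10}-E_{01}$ does not depend on $\mu_A,\mu_B$, and equals $\alpha^2\xi+O(\alpha)$ for large $\alpha$. By (10), we can fix $\alpha$ so that it is negative. Since $s\ne1$, we can then choose $\mu_A,\mu_B$ so that $E_{10}=E_{01}=E_{00}=:E$. It follows that $E_{11}<E$, and (11) becomes

$$\max_GQ\le a^2+b^2+\theta^2E+o(\theta^2)\qquad(n=1).\tag{13}$$

**Step 5: lower bound for two copies.** Apply the beam splitter

$$U=\frac1{\sqrt2}\begin{pmatrix}1&i\\1&-i\end{pmatrix},\qquad UU^\intercal=\sigma_x,$$

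to the copy index. It preserves the set of seeds and the linear parts of $\Theta^{\oplus2}$ and $X^{\oplus2}$. It maps an antilinear part $\widehat{z\otimes\mathbb 1}$ to $\widehat{z\otimes\sigma_x}$.

After this transformation, the bonds $A_1B_1$ and $A_2B_2$ carry $(x,k)=(\alpha\mathbb 1,0)$, while $A_1B_2$ and $A_2B_1$ carry $(0,\sigma_z)$. The matrices $N_A$ and $N_B$ move to the blocks $A_1A_2$ and $B_1B_2$, where they do not contribute to (8).

Give type 1 to $A_1,B_2$ and type 0 to $A_2,B_1$, with angles attaining $\zeta_{11}$ on $A_1B_2$. On each bond let $y$ be the maximiser in (9). Deform this product seed in two stages.

1. On the type-$00$ bond, replace $\Gamma=1$ by the pure QCM $\exp\big[-2\theta\big(\begin{smallmatrix}0&y\\y^\intercal&0\end{smallmatrix}\big)\big]$.
2. Conjugate by the passive transformation $\exp(\theta\Xi)$. Here $\Xi$ is antisymmetric and linear, is supported on the other three bonds, and has on each of them a block $z$ solving $zG_B-G_Az=y$.

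Such linear blocks $z$ exist. In type $10$, the matrices $\operatorname{diag}(s-1,s)z$ exhaust $\mathcal Y$ because $s/(1-s)=w$. Type $01$ follows by transposition. In type $11$, the choice $z=\Omega$ gives $-\sigma_x$.

For small $\theta$ the deformed seed is admissible. Up to $O(\theta^2)$, it differs from the product seed by the bond blocks $\theta y$. The matrix $(C-1)(\sqrt2-C)$ is $O(\theta^2)$ after the first stage, so the second stage changes it only by $O(\theta^3)$. Hence $\mathcal P=\theta^2(\kappa_0-1)\|y\|_2^2+O(\theta^3)$, with $y$ taken from the type-$00$ bond.

Each bond thus contributes exactly its value (9) at order $\theta^2$. Using (12),

$$\begin{aligned}Q&=2(a^2+b^2)+\theta^2\big[\alpha^2(\xi_{10}+\xi_{01})+\zeta_{00}+\zeta_{11}+(1+s)(\mu_A+\mu_B)\big]+O(\theta^3)\\&=2(a^2+b^2)+\theta^2(2E+\zeta)+O(\theta^3).\end{aligned}$$

Since $\zeta>0$, this exceeds twice the bound (13) for small $\theta$. Fixing such a $\theta$ and taking $\eta$ small in (6) gives $D_2>D_1$. ∎

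## D. The problem of computability

A real function of finite data is *computable* if some algorithm, given the data and a rational $\delta>0$, returns its value within $\delta$. In Lemmas 6 and 7, the constants implied by $O(\cdot)$ are computable from the input of the lemma. They do not depend on $n$ or on the tuning parameters $M$ and $t$.

A nonlocal game $\mathfrak G$ consists of a finite question set, an answer set $\{1,\dots,k\}$, a rational distribution $\mu(x,x')$ on pairs of questions, and a set of winning tuples $(x,a,x',a')$. Its *synchronous value* is

$$\operatorname{sval}(\mathfrak G)=\sup\sum_{(x,a,x',a')\text{ winning}}\mu(x,x')\,\tfrac1n\operatorname{Tr}[P_{xa}P_{x'a'}].$$

The supremum runs over all $n$ and all families of projective measurements $\{P_{xa}\}_a$ on $\mathbb C^n$; see [15] for equivalent definitions. Viewing $\mathbb C^n$ as $\mathbb R^{2n}$ shows that real projections suffice. We use the following form of MIP\* = RE.

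**Theorem ([9]; see [10, Theorem 3.4]).** *There is a computable map from Turing machines to games such that $\operatorname{sval}=1$ if the machine halts, and $\operatorname{sval}\le\frac12$ otherwise.*

The reduction passes from games to subspaces of matrices, then to block-diagonal unitaries, and finally to Gaussian states.

### From games to subspaces

Let $\mathcal T$ be a subspace of the real $d\times d$ matrices, given by a rational basis. Let $\Pi$ be the orthogonal projection onto $\mathcal T$, and let $\Pi_n=\Pi\otimes\mathrm{id}$ act on $dn\times dn$ matrices. Define

$$\omega_n(\mathcal T)=\frac1{dn}\max_{U\in\mathrm O(dn)}\|\Pi_nU\|_2^2,\qquad \omega(\mathcal T)=\sup_n\omega_n(\mathcal T)\le1.$$

Quadratic optimisations of this kind arise in quantum XOR games [16], whose connection with Connes' embedding problem is known [17]. The rounding of approximate projections used below is a standard device (cf. [15]).

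**Lemma 5.** *From a game $\mathfrak G$ one can compute a subspace $\mathcal T$ such that $\omega(\mathcal T)=1$ if and only if $\operatorname{sval}(\mathfrak G)=1$.*

*Proof.* Consider sequences of real matrices of sizes $n_1,n_2,\dots$ that are bounded in operator norm. Write $X\approx Y$ if $\|X-Y\|_2^2/n_j\to0$. This relation respects sums, products and transposes.

Call $(x,a,x',a')$ *forbidden* if it is losing and $\mu(x,x')>0$, or if $x=x'$ and $a\ne a'$. For projections, $\operatorname{Tr}PP'=\|PP'\|_2^2$. So $\operatorname{sval}=1$ exactly when some sequence of strategies has $P_{xa}P_{x'a'}\approx0$ for all forbidden tuples.

Introduce real variables $u_0$ and $u_{xa}$, subject to $\sum_au_{xa}=u_0$ for every $x$. Let $\mathcal L$ be the following list of linear forms: the zero form, each $u_{xa}$, and $u_{xa}+u_{x'a'}$ for each forbidden tuple. Let $\mathcal T$ be the space of matrices

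$$T(u)=\bigoplus_{\lambda\in\mathcal L}\begin{pmatrix}u_0-\lambda(u)&\lambda(u)\\-\lambda(u)&u_0-\lambda(u)\end{pmatrix}.$$

The range of $\Pi_n$ consists of the same expressions with $n\times n$ matrix variables. If $u_0=1$ and $\lambda(u)=P$, the corresponding summand $T_\lambda$ satisfies

$$T_\lambda^\intercal T_\lambda-1=\begin{pmatrix}2P^\intercal P-P-P^\intercal&P-P^\intercal\\P^\intercal-P&2P^\intercal P-P-P^\intercal\end{pmatrix}.\tag{14}$$

Hence, when $u_0\approx1$, we have $T^\intercal T\approx1$ if and only if every $P=\lambda(u)$ satisfies $P\approx P^\intercal\approx P^2$.

Suppose $\operatorname{sval}=1$. Take $u_0=1$ and $u_{xa}=P_{xa}$ along a sequence of strategies as above. Then $T^\intercal T\approx1$. The orthogonal polar factor $U$ of $T$ obeys

$$\|U-\Pi_nU\|_2\le\|U-T\|_2\le\|T^\intercal T-1\|_2,$$

so $\omega=1$.

Conversely, suppose $\omega=1$. There are orthogonal matrices $U$ with $T(u):=\Pi_nU\approx U$. The variables $u$ are bounded, being fixed linear combinations of the blocks of $U$. The summand $\lambda=0$ gives $u_0^\intercal u_0\approx1$, and then $u_0u_0^\intercal\approx1$ because $u_0$ is square. Multiplying all variables on the left by $u_0^\intercal$, we may assume that $u_0\approx1$ while still $T^\intercal T\approx1$.

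By (14), each $\lambda(u)$ is a symmetric idempotent up to $\approx$. If $P$, $P'$ and $P+P'$ are idempotent, then $PP'+P'P=0$. Multiplying by $P$ on either side gives $PP'=P'P$, so $PP'=0$. Therefore $u_{xa}u_{x'a'}\approx0$ for all forbidden tuples.

It remains to round to exact measurements. Put $S_x=\frac12\sum_aa\,(u_{xa}+u_{xa}^\intercal)$. Then $f(S_x)\approx\sum_af(a)u_{xa}$ for every polynomial $f$. In particular $\pi(S_x)\approx0$ for $\pi(z)=\prod_a(z-a)$, and $l_a(S_x)\approx u_{xa}$ for the Lagrange polynomials $l_a$ of the points $1,\dots,k$.

Partition $\mathbb R$ into intervals, each containing one of these points in its interior, and let $\chi_a$ be their indicator functions. On any bounded interval, $|\chi_a-l_a|$ is at most a constant times $|\pi|$. So the projective measurements $P_{xa}=\chi_a(S_x)$ satisfy $P_{xa}\approx u_{xa}$, and $\operatorname{sval}=1$. ∎

### From subspaces to block-diagonal unitaries

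A *coupling matrix* is a complex symmetric matrix $b$ with entries in $\mathbb Q+i\mathbb Q$, partitioned into square blocks $b_{jk}$ of a common size $h$, with $b_{jj}=0$. Define

$$\Psi_n(b)=\frac1n\max_Z\operatorname{Re}\operatorname{Tr}\Big[\big(Z\,(b\otimes\mathbb 1_n)\big)^2\Big].$$

The maximum is over $Z=\bigoplus_jZ_j$, with each $Z_j$ a symmetric unitary on $\mathbb C^h\otimes\mathbb C^n$.

**Lemma 6.** *From $\mathcal T$ one can compute an integer $p$ and, for each integer $M\ge1$, a coupling matrix $b_M$ such that for all $n$*

$$\tfrac12\Psi_n(b_M)=2d(p+1)M^2+d\,\omega_n(\mathcal T)+O(M^{-2}).$$

*Proof.* Let $Y$ be a symmetric unitary on $\mathbb C^{2d}\otimes\mathbb C^n$, and let $U$ be its upper right $dn\times dn$ corner. Put $q(Y)=\operatorname{Tr}[U^\intercal\,\Pi_nU]$. Then

$$\operatorname{Re}q(Y)=\|\Pi_n\operatorname{Re}U\|_2^2-\|\Pi_n\operatorname{Im}U\|_2^2.$$

The matrix $\operatorname{Re}U$ is a real contraction, hence a convex combination of orthogonal matrices. Moreover, every orthogonal $U$ is the corner of the symmetric unitary $\big(\begin{smallmatrix}0&U\\U^\intercal&0\end{smallmatrix}\big)$. By convexity of the squared norm,

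$$\max_Y\operatorname{Re}q(Y)=dn\,\omega_n(\mathcal T).\tag{15}$$

For $2d\times2d$ matrices $u,v$ acting on the first tensor factor, let $\tau(u,v)=\operatorname{Tr}[YuYv^\intercal]$. This bilinear form is symmetric because $Y=Y^\intercal$. In terms of the $n\times n$ blocks of $Y$ and the matrix units $E_{ik}$,

$$\operatorname{Tr}[(Y_{ij})^\intercal Y_{kl}]=\operatorname{Tr}[Y_{ji}Y_{kl}]=\tau(E_{ik},E_{jl}).$$

Now $q$ is a rational combination of such terms, with coefficients independent of $n$. Also $\tau(u,v)=\tau(c,c)+\tau(c',c')$ for $c=\frac12(u+v)$ and $c'=\frac i2(u-v)$. We can therefore compute matrices $c_1,\dots,c_p$ over $\mathbb Q+i\mathbb Q$ such that

$$q(Y)=\sum_{k=1}^p\operatorname{Tr}[Yc_kYc_k^\intercal]\qquad\text{for all }n\text{ and }Y.$$

Take $p+2$ blocks of size $h=2d$, labelled $*,0,1,\dots,p$. Let the non-zero blocks of $b_M$ be

$$b_{*k}=b_{k*}=M\mathbb 1\quad(0\le k\le p),\qquad b_{0k}=b_{k0}^\intercal=c_k\quad(1\le k\le p).$$

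Then

$$\tfrac12\operatorname{Tr}[(Zb_M)^2]=M^2\sum_{k=0}^p\operatorname{Tr}[Z_*Z_k]+\sum_{k=1}^p\operatorname{Tr}[Z_0c_kZ_kc_k^\intercal].$$

Put $Y=Z_*^\dagger$ and $\delta^2=\frac1n\sum_{k=0}^p\|Z_k-Y\|_2^2$. By unitarity, the real part of the first term is $nM^2[2d(p+1)-\delta^2/2]$. By Cauchy–Schwarz, the second term differs from $q(Y)$ by at most $nC\delta$, with $C=2\sqrt{2d}\sum_k\|c_k\|^2$.

Since $C\delta-M^2\delta^2/2\le C^2/(2M^2)$, (15) gives the upper bound. Taking $Y$ optimal and all $Z_k=Y$ gives the lower bound. ∎

### From block-diagonal unitaries to Gaussian states

Let $b$ be an $m\times m$ coupling matrix. Number its blocks $1,2,\dots$ and group $m$ modes accordingly. On $n$ copies, block $j$ comprises all copies of the modes in group $j$. Define three rational symmetric $2m\times2m$ matrices by

$$A=\widehat{ib},\qquad \Lambda=\bigoplus_jj\,\mathbb 1,\qquad L_{jk}=\tfrac14|j-k|\,A_{jk}.$$

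The matrix $\Lambda$ is linear, while $A$ and $L$ are antilinear.

**Lemma 7.** *For $0<t\le(1+\|L\|)^{-1}$, let $V_t=\mathbb 1+t^7(\mathbb 1+t^2\Lambda+t^5L)$. Then $V_t\ge\mathbb 1$, and for all $n$*

$$D_n(V_t\|\mathbb 1)=\frac{t^{14}}8\operatorname{Tr}\big[(\mathbb 1+t^2\Lambda)^2\big]+\frac{t^{20}}{32}\big(\|b\|_2^2+\Psi_n(b)\big)+O(t^{21}),$$

*where the trace and the norm refer to a single copy.*

*Proof.* Put $\Theta=1+t^2\Lambda+t^5L$. The bound on $t$ gives $\Theta\ge0$, so $V_t\ge\mathbb 1$. Below, all traces and norms other than $\|b\|_2$ refer to $n$ copies.

**Step 1: reduction to conjugations.** By (5), $F_n=\frac14t^{14}\operatorname{Tr}[(G\Theta)^2]+O(nt^{21})$, where

$$G=(1+\gamma)^{-1}=\tfrac12(1+J),\qquad J=(1-\gamma)(1+\gamma)^{-1}.$$

As $\gamma$ ranges over pure seeds, $J$ ranges over all symmetric antilinear matrices with $\|J\|<1$. By the normal form, the closure of this set is the convex hull of the conjugations. The function $\operatorname{Tr}[(G\Theta)^2]=\|\Theta^{1/2}G\Theta^{1/2}\|_2^2$ is convex in $J$, so its supremum equals its maximum over conjugations.

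For a conjugation $J$, the matrix $G$ is a projection. Since antilinear matrices are traceless,

$$2\operatorname{Tr}G\Lambda=\operatorname{Tr}\Lambda,\qquad 2\operatorname{Tr}GL=\operatorname{Tr}JL,\qquad \operatorname{Tr}[(G\Lambda)^2]=\tfrac12\operatorname{Tr}\Lambda^2-\tfrac18\|[J,\Lambda]\|_2^2.$$

Introduce the semi-inner product $\langle X,Y\rangle_\Lambda=\sum_{j\ne k}(j-k)^2\langle X_{jk},Y_{jk}\rangle$. Let $B$ have blocks $B_{jk}=A_{jk}/|j-k|$ and $B_{jj}=0$. Then $\|[J,\Lambda]\|_2=\|J\|_\Lambda$ and $\langle X,B\rangle_\Lambda=4\langle X,L\rangle$. Expanding the square gives

$$\operatorname{Tr}[(G\Theta)^2]=\tfrac12\operatorname{Tr}[(1+t^2\Lambda)^2]+\frac{t^4}8f(J)+O(nt^7),\qquad f(J):=2t\langle J,B\rangle_\Lambda-\|J\|_\Lambda^2.\tag{16}$$

For a block-diagonal conjugation $K=\hat Z$, put $B_K=\frac12(B-KBK)$. This matrix is symmetric and antilinear, and it anticommutes with $K$. The map $X\mapsto KXK$ acts blockwise and is a self-adjoint involution for $\langle\cdot,\cdot\rangle_\Lambda$. Since $AK$ is the linear map $ib\bar Z$,

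$$\langle B_K,B\rangle_\Lambda=\|B_K\|_\Lambda^2=\tfrac12\big(\|A\|_2^2-\operatorname{Tr}[(AK)^2]\big)=n\|b\|_2^2+\operatorname{Re}\operatorname{Tr}[(b\bar Z)^2].\tag{17}$$

By (16) and (17), the lemma follows once we prove

$$\max_Jf(J)=t^2\max_K\|B_K\|_\Lambda^2+O(nt^3).\tag{18}$$

**Step 2: the lower bound in (18).** We have $(K+tB_K)^2=1+t^2B_K^2$. Hence

$$J=(K+tB_K)(1+t^2B_K^2)^{-1/2}$$

is a conjugation, and it equals $K+tB_K+O(t^2)$ in operator norm. As $\|K\|_\Lambda=0$, (17) gives $f(J)=t^2\|B_K\|_\Lambda^2+O(nt^3)$.

**Step 3: the upper bound in (18).** Let $J$ be a maximiser. Write $J=J_0+Y$, where $J_0$ is the block-diagonal part, so that $\|J_0\|\le1$ and $\|Y\|\le2$. Block-diagonal conjugations have $f=0$, so $f(J)\ge0$. It follows that

$$\|Y\|_2^2\le\|Y\|_\Lambda^2\le4t^2\|B\|_\Lambda^2=O(nt^2).\tag{19}$$

The matrix $Y$ need not be small in operator norm, so we estimate errors in trace norm. The matrix $1-J_0^2$ is positive semidefinite and has trace $\|Y\|_2^2$. From $J^2=1$ we get $J_0Y+YJ_0=(1-J_0^2)-Y^2$, and therefore

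$$\|J_0Y+YJ_0\|_1\le2\|Y\|_2^2.$$

Put each block of $J_0$ in normal form and replace the eigenvalues $\pm z_j$ by $\pm1$. This yields a block-diagonal conjugation $K$ with

$$\|K-J_0\|_1=\operatorname{Tr}(1-|J_0|)\le\operatorname{Tr}(1-J_0^2)=\|Y\|_2^2.$$

Combining the last two estimates with $\|Y\|\le2$,

$$\|Y+KYK\|_1=\|KY+YK\|_1\le6\|Y\|_2^2.$$

By (19), we conclude that

$$\big|\langle Y,B-B_K\rangle_\Lambda\big|=2\,\big|\langle Y+KYK,L\rangle\big|\le12\|L\|\,\|Y\|_2^2=O(nt^2).$$

Completing the square,

$$f(J)=2t\langle Y,B_K\rangle_\Lambda-\|Y\|_\Lambda^2+O(nt^3)\le t^2\|B_K\|_\Lambda^2+O(nt^3).$$

This proves (18). All implied constants are explicit polynomials in $m$ and in the norms of $\Lambda$, $B$ and $L$. ∎

### Proof of Theorem 2

(a) Suppose such an algorithm exists. Since $D_\infty=\lim_nD_n$, we have $D_\infty(V^{\oplus k}\|W^{\oplus k})=kD_\infty(V\|W)$. Running the algorithm on $V^{\oplus k}$ reduces the error to $c/k$, so $D_\infty(V\|\mathbb 1)$ is computable.

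The error terms in Lemmas 6 and 7 are uniform in $n$, so both identities survive the supremum over $n$. Lemma 7, with a small rational $t$, then determines $\sup_n\Psi_n(b)$ to within $O(t)$, which makes this quantity computable. Lemma 6, with large $M$, in turn makes $\omega(\mathcal T)$ computable.

Given a Turing machine, compute its game and the subspace $\mathcal T$ of Lemma 5. Run the machine, and in parallel compute better and better approximations of $\omega(\mathcal T)$. If the machine halts, the first process detects this, and $\omega=1$. If it does not halt, then $\omega<1$, and the second process eventually certifies this inequality. We have decided the halting problem, a contradiction.

(b) For $V\ge W=\mathbb 1$, (4) gives $\|H(\gamma)\|\le\|V-\mathbb 1\|^2$. Adding $\mu>0$ to both QCMs amounts to replacing $\gamma$ by $\gamma+\mu$ in (1). Hence

$$\big|D_\infty(V+\mu\,\|\,\mathbb 1+\mu)-D_\infty(V\|\mathbb 1)\big|\le m\mu\,\|V-\mathbb 1\|^2.$$

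An algorithm for (b) would thus give one for (a) with error $2c$, which is impossible.

(c) The number $nD_n(V\|\mathbb 1)$ is the maximum of $\frac12[\operatorname{Tr}G\Delta-\log\det(1+G\Delta)]$ over $G=\frac12(1+J)$, with $J$ a symmetric antilinear contraction. Since $\Delta=V-\mathbb 1\ge0$, the gradient in $G$ has norm at most $\|\Delta\|$. So $D_n$ is computable by a grid search. If (c) failed, computing $\max_{n\le\nu(m)}D_n$ to within $c$ would approximate $D_\infty$ to within $2c$, contradicting (a). ∎

## E. Additivity at high temperature

*Proof of Theorem 3.* The proof has three steps.

**Step 1: an exact expansion.** A common symplectic congruence of $V$, $W$ and the seed leaves (1) unchanged, so we may assume $\gamma_*=\mathbb 1$ and $V,W\ge10$. The tangent space to the pure QCMs at $\mathbb 1$ consists of the symmetric antilinear matrices. By (4), stationarity means that $H:=H(\mathbb 1)$ is linear. This remains true on $n$ copies, where we work from now on.

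Let $G=(W+1)^{-1}$, $R=(V+1)^{-1}$ and $E=G-R$. Then

$$0<G,R\le\tfrac1{11},\qquad \|E\|\le\tfrac1{11},\qquad H=ER^{-1}E,\qquad G\Delta G=H+E.$$

Given a pure $n$-copy seed $\gamma$, truncate its spectrum and put $X=\min(\gamma,3)-1$. Then $\|X\|\le2$ and $0<1+X\le\gamma$, so $F_n(\gamma)\le F_n(1+X)$. Define the symmetric matrix

$$Y=X(1+GX)^{-1}=X-X(W+1+X)^{-1}X.$$

It satisfies $(W+1+X)^{-1}=G-GYG$ and $(1+RX)(1+GX)^{-1}=1-EY$. Substituting in (1),

$$2F_n(1+X)-2F_n(\mathbb 1)=-\operatorname{Tr}HY-\operatorname{Tr}EY-\log\det(1-EY).\tag{20}$$

**Step 2: bounding the remainder.** From $W+1+X\ge10$ and $\|(1+GX)^{-1}\|\le\frac{11}9$ we get

$$Y\ge X-\tfrac1{10}X^2,\qquad Y^2=YY^\intercal\le\tfrac{121}{81}X^2,\qquad \|EY\|\le\tfrac29.$$

Let $z_j$ be the complex eigenvalues of $EY$. The last two terms of (20) add up to $\sum_j\sum_{k\ge2}z_j^k/k$, which is at most $\frac9{14}\sum_j|z_j|^2$. Schur's inequality, applied to a matrix similar to $EY$, gives

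$$\sum_j|z_j|^2\le\|R^{-1/2}EYR^{1/2}\|_2^2=\operatorname{Tr}[HYRY]\le\tfrac{11}{81}\operatorname{Tr}[HX^2].$$

Since $\frac1{10}+\frac9{14}\cdot\frac{11}{81}<\frac15$, we obtain

$$2F_n(\gamma)-2F_n(\mathbb 1)\le-\operatorname{Tr}[H\phi(\gamma)],\qquad \phi(x):=u-\tfrac15u^2,\quad u=\min(x,3)-1.$$

As $H$ is linear, (3) lets us replace $\phi(\gamma)$ by $\frac12[\phi(\gamma)+\phi(\gamma^{-1})]$. To see that this matrix is positive semidefinite, consider two ranges.

- For $1\le x\le3$, put $y=x+1/x\in[2,\frac{10}3]$. Then $\phi(x)+\phi(1/x)=(y-2)(1-y/5)\ge0$.
- For $x\ge3$, we have $\phi(x)=\frac65$ and $\phi(1/x)\ge-\frac65$.

Since $H\ge0$, it follows that $F_n(\gamma)\le F_n(\mathbb 1)=nF_1(\mathbb 1)$. Thus $D_n=F_1(\gamma_*)$ for all $n$, and (2) gives the formula for the exponent.

**Step 3: existence of the stationary seed.** In case (a), $H(\mathbb 1)$ is a product of linear matrices, so $\gamma_*=\mathbb 1$ is stationary.

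In case (b), let $F^0$ be the single-copy objective of $(V_0,W_0)$, and let $H_0$ be the matrix $H(0)$ of (4) for this pair. Then $H_0>0$ because $V_0-W_0$ is invertible. Hence

$$\mathcal K=\{\gamma\text{ pure}:\operatorname{Tr}H_0\gamma\le\operatorname{Tr}H_0+1\}$$

is compact. Uniformly on $\mathcal K$, the objective of $(\lambda V_0,\lambda W_0)$ is

$$F^0(\gamma/\lambda)=F^0(0)-\frac1{2\lambda}\operatorname{Tr}H_0\gamma+O(\lambda^{-2}).$$

For large $\lambda$, its value at $\mathbb 1$ strictly exceeds its maximum on the boundary of $\mathcal K$. For large $\lambda$ we also have $\lambda V_0,\lambda W_0>10\gamma$ for all $\gamma\in\mathcal K$. Both strict conditions persist for all pairs $(V,W)$ close to $(\lambda V_0,\lambda W_0)$. For such a pair, a maximiser of $F_1$ on $\mathcal K$ lies in the interior of $\mathcal K$, and it is the required stationary point. ∎
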